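# Transcendence of Breuil–Kisin modules and algebraicity of Wach modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a crystalline representation of the Galois group of a finite extension $K$ of $\mathbf Q_p$. We show that if the Breuil–Kisin module of $V$ can be defined by rational functions with algebraic coefficients, then the Lie algebra of the monodromy group of $V$ has Hodge–Tate weights at most $1$, as for a $p$-divisible group. In that case the transcendence degree of the Hodge filtration is at least the dimension of the associated flag variety. Wach modules behave in the opposite way: for $K$ unramified and arbitrary weights, their Frobenius can be defined over $\overline{\mathbf Q}$ exactly when the filtered module $D_{\rm cris}(V)$ can.

## 1. Introduction

Let $p$ be a prime, put $C=\overline{\mathbf Q}_p$, and view $\overline{\mathbf Q}$ as a subfield of $C$. Let $K\subset C$ be a finite extension of $\mathbf Q_p$ with residue field $k$ of order $q=p^f$. Put $F=\operatorname{Frac}W(k)$ and $\mathfrak S=W(k)[[u]]$. We fix a uniformiser $\pi$ of $K$ that is algebraic over $\mathbf Q$, with minimal polynomial $E$ over $F$.

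A crystalline representation $V$ of $\operatorname{Gal}(C/K)$ over $\mathbf Q_p$ has a Breuil–Kisin module $\mathfrak M(V)$, a $\varphi$-module over $\mathfrak S$ for $\varphi(u)=u^p$. When $K=F$ it also has a Wach module $\mathfrak N(V)$, for $\varphi(u)=(1+u)^p-1$. We call such a module *algebraic* if, after inverting $p$, it has a basis in which the matrix of $\varphi$ has entries in $\overline{\mathbf Q}(u)$. Such a basis will also be called algebraic.

Let $\mathfrak g_V$ be the Lie algebra of the Zariski closure of the Galois image in $\mathrm{GL}(V)$, with the adjoint Galois action. We give $\mathbf Q_p(1)$ Hodge–Tate weight $1$.

**Theorem 1.** *If $\mathfrak M(V)$ is algebraic, then every Hodge–Tate weight of $\mathfrak g_V$ is at most $1$.*

For semisimple $V$ this says that the Hodge cocharacter is minuscule, which is the condition that defines local Shimura varieties. The bound is sharp. By [Ki], every matrix $g\cdot\operatorname{diag}(1,\dots,1,E,\dots,E)\cdot g'$ with $g,g'\in\mathrm{GL}_n(\mathfrak S)$ defines the module of a crystalline representation, and one may take $g$ and $g'$ algebraic.

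An algebraic basis of $\mathfrak M(V)$ reduces to a basis of $D_{\rm cris}(V)$. The Hodge filtration thus becomes a point of a flag variety defined over $\overline{\mathbf Q}$.

**Theorem 2.** *For every algebraic basis of $\mathfrak M(V)$, the field of definition of the Hodge filtration has transcendence degree over $\overline{\mathbf Q}$ at least the multiplicity of the weight $1$ in $\mathfrak g_V$.*

Consider for example a $p$-divisible group of height $h$ and dimension $d$, with monodromy group $\mathrm{GL}_h$ and algebraic Breuil–Kisin module. The $d(h-d)$ affine coordinates of its Hodge filtration are then algebraically independent.

Call a filtered $\varphi$-module over $F$ *algebraic* if in some basis both $\varphi$ and the filtration are defined over $F\cap\overline{\mathbf Q}$.

**Theorem 3.** *Assume that $K=F$. The $\varphi$-module $\mathfrak N(V)$ is algebraic if and only if $D_{\rm cris}(V)$ is algebraic. In that case the matrix of $\varphi$ can be chosen to be polynomial.*

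The theorems are proved in §4.3, §4.4 and §5.1. Larger coefficient fields are covered by restriction of scalars along a basis consisting of algebraic numbers.

Cais and Lau [CL] classify $p$-divisible groups using the cyclotomic Frobenius, and they recover the Dieudonné crystal from the resulting module. Their proof passes between the two Frobenius lifts above. Our results show that this passage is transcendental; see Corollary 5.2.2.

The results also account for a difference seen in computations. Berger, Li and Zhu [BLZ] give Frobenius matrices of Wach modules of large weight by a closed formula, whereas Bergdall and Levin [BL] reach the corresponding Breuil–Kisin modules by successive approximation. In [LLLM] the monodromy condition on a Breuil–Kisin module is split into an algebraic main term and a small error term. By Theorem 1, the exact condition has no algebraic solution with a weight greater than $1$ in $\mathfrak g_V$.

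Theorem 2 is modelled on the period theorem of Papanikolas for $t$-motives [Pa]. The $p$-adic transcendence theorems of Howe [Ho] and Howe–Klevdal [HK] concern transcendence over a $p$-adic field. Our periods lie in $K$, and we study them over $\mathbf Q$.

Two limitations should be stated. Our $\overline{\mathbf Q}$-structure comes from the Breuil–Kisin module and not from the de Rham cohomology of a variety, so we prove no case of the $p$-adic period conjectures for motives. Also, Theorem 3 makes no claim about the matrices of the $\Gamma$-action.

The proof of Theorem 1 runs as follows. Since $\varphi(u)=u^p$, the matrix $Y$ that compares $D_{\rm cris}(V)$ with an algebraic $\mathfrak M(V)$ solves a Mahler equation over $\overline{\mathbf Q}(u)$. Crystallinity is a form of Griffiths transversality [Ki, GL]. It forces certain linear combinations of the entries of $uY'Y^{-1}$ to take algebraic values at $\pi^q$. Mahler's method lifts these relations between numbers to relations between functions. Modulo a submodule on which the weights are at most $1$, the connection on the monodromy Lie algebra then has rational coefficients. A theorem of Bézivin makes this quotient constant, and hence of weight $0$.

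The lifting statement, Proposition 3.1.1, is a $p$-adic form of the theorem of Nishioka [Ni] and Philippon [Ph]. We include a proof, whose auxiliary function is that of Adamczewski and Faverjon [AF]. The use of rational connections to control derivatives of Mahler functions is familiar from [DHR]. What appears to be new is the application of these methods to integral $p$-adic Hodge theory.

## 2. Mahler modules

In this section $\mathbb K=\overline{\mathbf Q}(u)$, $\widehat{\mathbb K}=\overline{\mathbf Q}((u))$ and $O=\overline{\mathbf Q}[u]_{(u)}$. Let $\phi$ be the substitution $u\mapsto u^q$, and let $\theta=u\,d/du$.

### 2.1. The Tannakian category

**Definition 2.1.1.** A *Mahler module* is a finite free $O$-module $M$ with a $\phi$-linear endomorphism whose linearisation is bijective. We put $\omega(M)=M/uM$.

In a basis the endomorphism is $x\mapsto A\,x(u^q)$ with $A\in\mathrm{GL}_n(O)$. Let $B=A(0)$. There is a unique $Y=Y_M\in\mathrm{GL}_n(\overline{\mathbf Q}[[u]])$ with
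$$Y(0)=1,\qquad Y(u)=A(u)\,Y(u^q)\,B^{-1}.\tag{2.1.1}$$
Indeed, the equation determines the coefficients of $Y$ recursively. They lie in any number field over which $A$ is defined.

We view $Y_M$ as an equivariant isomorphism
$$\omega(M)\otimes\overline{\mathbf Q}[[u]]\longrightarrow M\otimes_O\overline{\mathbf Q}[[u]].$$
An equivariant map that vanishes modulo $u$ vanishes modulo $u^{q^j}$ for all $j$. Hence $Y_M$ is functorial and compatible with tensor products. In particular, cokernels of morphisms are free. So Mahler modules form a neutral Tannakian category with fibre functor $\omega$. Let $\mathcal G$ be its group.

Subobjects of $M$ correspond to stable subspaces $U\subset M\otimes\mathbb K$. Indeed, $U\cap M$ is saturated, so the endomorphism is injective, and thus bijective, on its reduction modulo $u$. We use the same letter for a subobject and its subspace.

We call $M$ *constant* if $Y_M$ has entries in $\mathbb K$. Constant objects are closed under sums, tensor products, duals and subquotients. They are therefore exactly the objects on which a certain normal subgroup $\mathcal H\subset\mathcal G$ acts trivially.

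Let $H_M\subset G_M$ be the images of $\mathcal H\subset\mathcal G$ in $\mathrm{GL}(\omega(M))$, with Lie algebras $\mathfrak h_M\subset\mathfrak g_M$. These Lie algebras define subobjects $\mathfrak H\subset\mathfrak G$ of $\operatorname{End}(M)$. The quotient $\mathfrak G/\mathfrak H$ is constant because $H_M$ is normal in $G_M$. The matrices $B$ form a tensor automorphism of $\omega$, so $B\in G_M$.

### 2.2. Relations between functions

The *hull* $\langle y\rangle$ of a vector $y\in\widehat{\mathbb K}^s$ is the smallest subspace $U\subset\mathbb K^s$ with $y\in U\otimes\widehat{\mathbb K}$. The fields $\mathbb K$ and $\phi(\widehat{\mathbb K})$ are linearly disjoint over $\phi(\mathbb K)$. So for $A\in\mathrm{GL}_s(\mathbb K)$,
$$y(u)=A\,y(u^q)\quad\Longrightarrow\quad\langle y\rangle=A\cdot\phi^*\langle y\rangle.\tag{2.2.1}$$

**Lemma 2.2.1.** *For a Mahler module $X$ and $h\in H_X(\overline{\mathbf Q})$, the matrix $Y_Xh$ lies in $\langle Y_X\rangle\otimes\widehat{\mathbb K}$.*

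*Proof.* Let $X'=\operatorname{Hom}(\omega(X)\otimes O,X)$, where the source is constant with matrix $B$. By (2.1.1) and (2.2.1), the hull $U=\langle Y_X\rangle$ is a subobject of $X'$. The map $Y_{X'}$ is left multiplication by $Y_X$, so
$$U\otimes\widehat{\mathbb K}=Y_X\cdot\big(\omega(U)\otimes\widehat{\mathbb K}\big).$$
Thus $\omega(U)$ contains the identity. It is stable under $\mathcal H$, which acts by left multiplication, so it contains $h$. ∎

We will use the following result twice.

**Theorem 2.2.2** (Bézivin [Bé]; see also [BCR]). *Let $y\in\widehat{\mathbb K}$. If the $\phi^j(y)$ are linearly dependent over $\mathbb K$, and so are the $\theta^j(y)$, then $y\in\mathbb K$.*

### 2.3. The connection

For each Mahler module $X$, let $\nabla$ be the operator on $X\otimes\widehat{\mathbb K}$ that satisfies the Leibniz rule for $\theta$ and kills $Y_X\,\omega(X)$. It is functorial in $X$.

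Fix $M$ with a basis, and put $N=\theta(Y)Y^{-1}$. On $\operatorname{End}(M)$ we have $\nabla Z=\theta Z-[N,Z]$. Differentiating (2.1.1) gives
$$N(u)=\theta(A)A^{-1}+q\,A\,N(u^q)\,A^{-1}.\tag{2.3.1}$$
Thus the vector $(1,N)$ satisfies a block triangular system of the form (2.2.1). Write its hull as
$$\langle(1,N)\rangle=\mathbb K\cdot(1,N_1)\oplus(0,J),$$
where $N_1$ has entries in $\mathbb K$. Then $J$ is a subobject of $\operatorname{End}(M)$, and $N-N_1\in J\otimes\widehat{\mathbb K}$.

**Proposition 2.3.1.** *The Mahler module $Q=(\mathfrak G+J)/J$ is constant.*

*Proof.* Since $\omega(J)$ is stable under $G_M$, we have $[\mathfrak g_M,\omega(J)]\subset\omega(J)$. Conjugating by $Y$ gives $[\mathfrak G,J]\subset J$. For $Z\in\mathfrak G$ it follows that
$$\nabla Z\equiv\theta Z-[N_1,Z]\pmod{J\otimes\widehat{\mathbb K}}.$$
The right side has entries in $\mathbb K$. Hence $\nabla$ preserves $Q\otimes\mathbb K$, and $Y_Q$ solves a linear differential system over $\mathbb K$. The entries of $Y_Q$ also span a $\phi$-stable $\mathbb K$-vector space, by (2.1.1). They are rational by Theorem 2.2.2. ∎

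## 3. Values at algebraic points

### 3.1. Lifting linear relations

For a subspace $U\subset\mathbb K^s$ and $\beta\in\overline{\mathbf Q}$, the *fibre* $U_\beta\subset\overline{\mathbf Q}^s$ consists of the values at $\beta$ of the vectors of $U$ that are regular there. Absolute values and convergence are $p$-adic.

**Proposition 3.1.1.** *Let $L$ be a number field, and let $\alpha\in L$ with $0<|\alpha|<1$. Let $y\in L[[u]]^s$ converge for $|u|\le|\alpha|$ and satisfy $y(u)=A\,y(u^q)$ with $A\in\mathrm{GL}_s(L(u))$. Assume that $A$ and $A^{-1}$ are regular at $\alpha_j=\alpha^{q^j}$ for all $j\ge0$.*

*Then every linear form $\lambda$ over $\overline{\mathbf Q}$ with $\lambda y(\alpha)=0$ vanishes on $\langle y\rangle_\alpha$.*

We first record a consequence of Theorem 2.2.2.

**Lemma 3.1.2.** *The field $\mathcal L=L(u)(y)\subset L((u))$ is a regular extension of $L(u)$.*

*Proof.* The field $\mathcal L$ is finitely generated and stable under $\phi$. So the algebraic closure of $L(u)$ in $\mathcal L$ is finite over $L(u)$ and stable under $\phi$. Being algebraic, it is also stable under $\theta$. By Theorem 2.2.2 it lies in $\mathbb K\cap L((u))=L(u)$. ∎

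### 3.2. Proof of Proposition 3.1.1

Assume that $\lambda$ does not vanish on $\langle y\rangle_\alpha$. Let the columns of $S$ be a basis of $\langle y\rangle\cap\overline{\mathbf Q}[u]^s$. After enlarging $L$, we may assume that $\lambda$ and $S$ are defined over $L$. Then $y=Sv$, where $v\in L[[u]]^r$ converges for $|u|\le|\alpha|$ and has entries linearly independent over $\mathbb K$.

*Step 1: a sequence of relations.* Consider the row vectors
$$w_j=\lambda A(\alpha_0)\cdots A(\alpha_{j-1})S(\alpha_j)\in L^r.$$
They satisfy $w_j\,v(\alpha_j)=0$, and they are non-zero by (2.2.1). Divide each $w_j$ by a coordinate of largest absolute value. The logarithmic Weil heights of $\alpha_j$ and $A(\alpha_j)$ are $O(q^j)$. Hence the height of $w_j$ is also $O(q^j)$.

For an infinite set $\mathcal J$ of indices, let $I\subset L[u,x_1,\dots,x_r]$ be the ideal of polynomials that vanish at $(\alpha_j,w_j)$ for almost all $j\in\mathcal J$. Choose $\mathcal J$ so that $I$ is maximal among these ideals. Then every polynomial outside $I$ is non-zero at $(\alpha_j,w_j)$ for almost all $j\in\mathcal J$. In particular $I$ is prime. Moreover $I\cap L[u]=0$, so
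$$R=(L[u,x]/I)\otimes_{L[u]}L(u)$$
is a domain.

By Lemma 3.1.2, $R\otimes_{L(u)}\mathcal L$ is a domain as well. Its element $\Phi=\sum_i x_i\otimes v_i$ is non-zero, because the $v_i$ are independent and some $x_i$ lies outside $I$. By flatness, $\Phi$ is not a zero divisor in $R\otimes_{L(u)}L((u))$.

*Step 2: the auxiliary function.* Let $\Lambda_\delta\subset R$ be the $L[u]_{(u)}$-span of the monomials in $x$ of degree at most $\delta$. It is free, with a basis consisting of such monomials. Let $d(\delta)$ be its rank and $\widehat\Lambda_\delta$ its $u$-adic completion. The function $d(\delta)$ is eventually polynomial, so there is a constant $c$ with $d(2\delta)\le c\,d(\delta)$ for all $\delta$.

Fix integers $\delta,n\ge1$ and put $m=\lfloor\delta n/c\rfloor$. Let $P_0,\dots,P_\delta$ be combinations of the basis monomials of $\Lambda_\delta$, with coefficients in $L[u]$ of degree less than $n$. The condition
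$$\sum_{i=0}^{\delta}P_i\Phi^i\in u^m\widehat\Lambda_{2\delta}$$
consists of $m\,d(2\delta)$ linear equations over $L$ in $(\delta+1)\,n\,d(\delta)$ unknowns. So it has a non-zero solution.

Let $i_0$ be minimal with $P_{i_0}\ne0$. Put $P=P_{i_0}$, which lies outside $I$, and
$$\Psi=\sum_{i\ge i_0}P_i\Phi^{i-i_0}\in\widehat\Lambda_{2\delta}.$$
For $i\le\delta$, multiplication by $\Phi^i$ is an injective map $\widehat\Lambda_{2\delta}\to\widehat\Lambda_{3\delta}$ of finite free $L[[u]]$-modules. Its elementary divisors do not depend on $n$. Hence
$$\Psi\in u^{m-e(\delta)}\widehat\Lambda_{2\delta}$$
for an integer $e(\delta)$ independent of $n$.

*Step 3: two estimates.* Expand $\Psi=\sum_b b\,\psi_b$ in the monomial basis of $\Lambda_{2\delta}$. The coefficients $\psi_b\in L[u]_{(u)}[v]$ converge near $0$ and have order at least $m-e(\delta)$.

This expansion uses finitely many elements of $I$ and finitely many denominators in $u$. It can therefore be evaluated at $(\alpha_j,w_j)$ for almost all $j\in\mathcal J$. Since $\Phi$ vanishes at these points and $|w_j|=1$, we get
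$$\log|P(\alpha_j,w_j)|\le(m-e(\delta))\,q^j\log|\alpha|+O(1).$$

On the other hand, $P(\alpha_j,w_j)$ is a non-zero element of $L$. The product formula and the height bounds of Step 1 give
$$\log|P(\alpha_j,w_j)|\ge-c'(n+\delta)\,q^j-O(1),$$
where $c'$ does not depend on $n$ or $\delta$. Letting $j\to\infty$ yields
$$\big(\lfloor\delta n/c\rfloor-e(\delta)\big)\log|\alpha|^{-1}\le c'(n+\delta).$$
Letting $n\to\infty$ yields $\delta\log|\alpha|^{-1}\le cc'$. This is false for large $\delta$. ∎

## 4. Breuil–Kisin modules

### 4.1. The Hodge filtration

Let $V$ be crystalline of dimension $n$. Put $D=D_{\rm cris}(V)$, $D_C=D\otimes_FC$ and $z=u-\pi$. To a filtration on a $C$-vector space we attach the $C[[z]]$-lattice
$$\Lambda(\mathrm{Fil})=\Big\{\sum_jx_jz^j\ :\ x_j\in\mathrm{Fil}^{-j}\Big\}.$$
This construction commutes with tensor products and duals. It also commutes with passage to subspaces and quotients, equipped with the induced filtrations.

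We use the following facts from [Ki, §§1.2–1.3], extended to all weights by Tate twists. The module $\mathfrak M=\mathfrak M(V)$ is finite free over $\mathfrak S$ and defined up to isogeny. It carries an isomorphism $\varphi^*\mathfrak M[1/E]\cong\mathfrak M[1/E]$, and $(\mathfrak M/u\mathfrak M)[1/p]=D$. The identity of $D$ lifts uniquely to a $\varphi$-equivariant map
$$\xi:D\otimes_FF[[u]]\longrightarrow\mathfrak M\otimes_{\mathfrak S}F[[u]].$$
This map is meromorphic on the open unit disc, and it is holomorphic and invertible for $|u|<|\pi|$. At $\pi$ it satisfies
$$\xi^{-1}\big(\mathfrak M\otimes_{\mathfrak S}C[[z]]\big)=\Lambda(\mathrm{Fil}),\tag{4.1.1}$$
where $\mathrm{Fil}$ is the Hodge filtration of $D_C$.

For the rest of §4, fix an algebraic basis of $\mathfrak M[1/p]$. The Frobenius of $F$ preserves $F\cap\overline{\mathbf Q}$, so the matrix $A$ of $\varphi^f$ has entries in $\mathbb K$. It defines a Mahler module $M$ with $\omega(M)\otimes C=D_C$, and $Y=Y_M$ is the matrix of $\xi$.

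In the open unit disc, $A$ and $A^{-1}$ have poles only at zeros of $\varphi^i(E)$ with $0\le i<f$. Therefore
$$A\text{ is regular and invertible for }|u|<|\pi|\text{ and for }|\pi|^{1/q}\le|u|<1.\tag{4.1.2}$$

Put $\alpha=\pi^q$ and $\eta=Y(u^q)B^{-1}$, viewed as an element of $\mathrm{GL}_n(C[[z]])$. By (2.1.1) and (4.1.1),
$$\Lambda_0:=A^{-1}C[[z]]^n=\eta\cdot\Lambda(\mathrm{Fil}).\tag{4.1.3}$$
The lattice $\Lambda_0$ is defined over $\overline{\mathbf Q}$. Let $\mathcal F^i\subset C^n$ be the image of $z^i\Lambda_0\cap C[[z]]^n$ modulo $z$. Then $\mathcal F$ is a filtration defined over $\overline{\mathbf Q}$, and
$$\mathrm{Fil}=B\,Y(\alpha)^{-1}\,\mathcal F.\tag{4.1.4}$$

### 4.2. Subquotients

By a *tensor object* we mean a finite direct sum $X$ of modules $M^{\otimes a}\otimes(M^\vee)^{\otimes b}$, with its standard basis. We write $X(V)$ and $X(\mathfrak M)$ for the same construction applied to $V$ and $\mathfrak M$. The statements (4.1.1) and (4.1.2) hold for $X$.

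**Lemma 4.2.1.** *Let $U'\subset U$ be subobjects of a tensor object $X$ such that $Q=U/U'$ is constant. Then $\omega(U)_C\subset\omega(U')_C+\mathrm{Fil}^0\omega(X)_C$.*

*Proof.* The rational functions without poles in the open unit disc form a principal ideal domain. Over this ring, change the basis of $X$ to one adapted to $U'\subset U$. Then $A_X$ and $Y_X$ become block triangular, with diagonal blocks $A_Q$ and $Y_Q$. The block $A_Q$ satisfies (4.1.2). By (4.1.1), $Y_Q^{-1}$ carries the standard lattice at $\pi$ to the lattice of the induced filtration on $\omega(Q)_C$. So it suffices to show that $Y_Q$ is regular and invertible at $\pi$.

Choose $\beta_j$ with $\beta_0=\pi$ and $\beta_{j+1}^q=\beta_j$. These points are distinct. Since $Y_Q$ is rational, it is regular and invertible at $\beta_j$ for large $j$. For $j\ge1$, the equation $Y_Q(u^q)=A_Q^{-1}Y_QB_Q$ and (4.1.2) carry this property from $\beta_j$ to $\beta_{j-1}$. ∎

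Let $\mathfrak g=D_{\rm cris}(\mathfrak g_V)\otimes_FC\subset\operatorname{End}(D_C)$. The jumps of its induced filtration are the negatives of the Hodge–Tate weights of $\mathfrak g_V$.

**Lemma 4.2.2.** *We have $\mathfrak g\subset\mathfrak g_M\otimes C$.*

*Proof.* By Chevalley's theorem, $G_M$ is the stabiliser of a line $\omega(U)$, where $U$ is a subobject of a tensor object $X$. We show that this line comes from a Galois-stable line in $X(V)\otimes C$. That line is stable under $\mathfrak g_V$. By functoriality of $D_{\rm cris}$, the line $\omega(U)_C$ is then stable under $\mathfrak g$, as required.

Let $L\subset C$ be a finite Galois extension of $\mathbf Q_p$ that contains $K$ and the coefficients of a generator of $U$. The embeddings of $F$ into $L$ give a decomposition
$$X(\mathfrak M)\otimes_{\mathbf Z_p}L=\bigoplus_{i\in\mathbf Z/f}\mathfrak X_i$$
into free modules over the principal ideal domain $\mathcal O_L[[u]][1/p]$. Frobenius permutes their generic fibres cyclically. The line $U$ and its images under $\varphi$ determine saturated lines $\mathfrak U_i\subset\mathfrak X_i$.

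Choose generators $e_i$ of $\mathfrak U_i$ that have Gauss norm $1$ with respect to an $\mathfrak S$-basis of $X(\mathfrak M)$. Write $\varphi(e_{i-1})=a_ie_i$. In such a basis the matrix of $\varphi$ is invertible over $\mathfrak S[1/E]$. Hence $a_i$ has Gauss norm $1$. Its zeros and poles in the disc lie among the $\tau(\pi)$, where $\tau:K\to L$ extends the $i$-th embedding of $F$.

Let $D'$ be the $\varphi$-stable $F\otimes L$-module spanned by the reductions $\bar e_i$. Let $h_\tau$ be the jump of its induced filtration at $\tau$. Write $\xi(\bar e_i)=y_ie_i$. Then
$$a_i(0)\,y_i(u)=a_i(u)\,y_{i-1}(u^p).$$
At $\tau(\pi)$ the function $y_{i-1}(u^p)$ is a unit, and $y_i$ has order $h_\tau$ by the conjugate of (4.1.1) under $\tau$. So $a_i$ has order $h_\tau$ there. By Weierstrass preparation, $a_i$ is a unit of $\mathcal O_L[[u]]$ times $\prod_\tau(u-\tau\pi)^{h_\tau}$. Consequently
$$\sum_iv_p(a_i(0))=v_p(\pi)\sum_{\tau:K\to L}h_\tau.$$

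This says that the Newton and Hodge numbers of $D'$ agree. As $D'$ lies in a weakly admissible module, it is itself weakly admissible. By [CF] it comes from a Galois-stable line in $X(V)\otimes L$. ∎

### 4.3. Transversality

**Lemma 4.3.1.** *The matrix $N(\alpha)$ is congruent to a matrix over $\overline{\mathbf Q}$ modulo $\mathcal F^{-1}\operatorname{End}(C^n)$.*

*Proof.* The lattice $\Lambda(\mathrm{Fil})$ is stable under $z\,d/dz$, and hence under $z\theta$. By (4.1.3), $\Lambda_0$ is stable under
$$\eta\circ z\theta\circ\eta^{-1}=z\big(\theta-qN(u^q)\big).$$

For $Z\in M_n(C[[z]])$, the condition $z(\theta-Z)\Lambda_0\subset\Lambda_0$ depends only on finitely many coefficients of $Z$. It is a system of inhomogeneous linear equations over $\overline{\mathbf Q}$. It has a solution over $C$, so it has a solution $Z_0\in M_n(\overline{\mathbf Q}[z])$.

The difference $\Delta=qN(u^q)-Z_0$ lies in $M_n(C[[z]])$ and satisfies $z\Delta\Lambda_0\subset\Lambda_0$. Its value at $z=0$ therefore maps $\mathcal F^i$ into $\mathcal F^{i-1}$ for all $i$. ∎

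*Proof of Theorem 1.* Let $\lambda$ be a linear form on $M_n(\overline{\mathbf Q})$ that vanishes on $\mathcal F^{-1}\operatorname{End}(C^n)$. By Lemma 4.3.1, the number $\lambda(N(\alpha))$ is algebraic. This is a linear relation for the value of $(1,N)$ at $\alpha$.

Proposition 3.1.1 applies to this vector, by (2.3.1) and (4.1.2). The fibre of its hull contains $(0,J_\alpha)$, so $\lambda$ vanishes on $J_\alpha$. Since $\mathcal F$ is defined over $\overline{\mathbf Q}$, it follows that $J_\alpha\subset\mathcal F^{-1}\operatorname{End}(C^n)$.

Now $J_\alpha\otimes C=Y(\alpha)\,\omega(J)_C\,Y(\alpha)^{-1}$, and $\omega(J)$ is stable under conjugation by $B$. So (4.1.4) gives
$$\omega(J)_C\subset\mathrm{Fil}^{-1}\operatorname{End}(D_C).$$
Lemma 4.2.2, Proposition 2.3.1 and Lemma 4.2.1 then give
$$\mathfrak g\subset\mathfrak g_M\otimes C\subset\omega(J)_C+\mathrm{Fil}^0\operatorname{End}(D_C)\subset\mathrm{Fil}^{-1}\operatorname{End}(D_C).$$
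Hence the weights of $\mathfrak g_V$ are at most $1$. ∎

### 4.4. Algebraic independence

*Proof of Theorem 2.* Let $\mathcal Z\subset\mathrm{GL}_n$ be the smallest closed subvariety over $\overline{\mathbf Q}$ that contains $Y(\alpha)$. Every regular function on $\mathrm{GL}_n$ is a linear form in the matrix entries of the action on some tensor object $X$.

If such a function vanishes at $Y(\alpha)$, then by Proposition 3.1.1 the linear form vanishes on $\langle Y_X\rangle_\alpha$. By Lemma 2.2.1, the function vanishes at $Y(\alpha)h$ for all $h\in H_M(\overline{\mathbf Q})$. Thus $\mathcal Z_C$ contains $Y(\alpha)H_M$.

Since $B$ normalises $H_M$, equation (4.1.4) shows that the Zariski closure of $\mathrm{Fil}$ over $\overline{\mathbf Q}$ contains the orbit $H_M\cdot\mathrm{Fil}$. The dimension of this orbit is that of the image of $\mathfrak h_M\otimes C$ in $\operatorname{End}(D_C)/\mathrm{Fil}^0$.

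By Lemma 4.2.1 applied to $\mathfrak G/\mathfrak H$, this image equals the image of $\mathfrak g_M\otimes C$. By Lemma 4.2.2 it contains $\mathfrak g/\mathrm{Fil}^0\mathfrak g$. By Theorem 1, the dimension of the latter is the multiplicity of the weight $1$ in $\mathfrak g_V$. ∎

The following is an analogue of Schneider's theorem on the $j$-function.

**Corollary 4.4.1.** *Let $V$ be semisimple. Assume that $\mathfrak M(V)$ has an algebraic basis in which the Hodge filtration is defined over $\overline{\mathbf Q}$. Then an open subgroup of inertia acts on $V$ through an abelian group.*

*Proof.* By Theorems 1 and 2, $\mathfrak g_V$ has no positive weights. It is self-dual because the monodromy group is reductive, so all its weights vanish. A crystalline representation of weight $0$ is unramified. Hence the image of inertia centralises the identity component of the monodromy group. ∎

## 5. Wach modules

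### 5.1. Algebraic models

Assume that $K=F$. Let $\sigma$ be its Frobenius, and put $F_a=F\cap\overline{\mathbf Q}$, a dense subfield with $\sigma(F_a)=F_a$. In this subsection $\varphi(u)=(1+u)^p-1$ and $E=\varphi(u)/u$. Let $\widehat{\mathfrak S}$ be the $E$-adic completion of $\mathfrak S[1/p]$.

Both conditions of Theorem 3 are invariant under Tate twists. We normalise $V$ so that the filtration of $D$ has its jumps in $[0,h]$. The assertion about polynomials refers to this normalisation; a twist multiplies the matrix by a power of $E$.

Let $\mathfrak N$ be the Wach module of a lattice in $V$. We use the following facts from [Be, §§II.2, III.4] and [KR, §2.2].

1. The matrix $P$ of $\varphi$ and the matrix $E^hP^{-1}$ have entries in $\mathfrak S$.
2. We have $D=(\mathfrak N/u\mathfrak N)[1/p]$, and $\mathrm{Fil}^iD$ is the image of $\{x\in\mathfrak N[1/p]:\varphi(x)\in E^i\mathfrak N[1/p]\}$.
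3. This identification lifts to a $\varphi$-equivariant embedding of $D$ into the analytic sections of $\mathfrak N$ over the open unit disc. Under it,
$$\mathfrak N\otimes_{\mathfrak S}\widehat{\mathfrak S}=\sum_iE^{-i}\,\varphi(\mathrm{Fil}^iD)\otimes_F\widehat{\mathfrak S}.$$

Put $m=h+1$. The next lemma is a version of the approximation argument of [BLZ]. It works because $E$ divides $\varphi(u)$, which fails for the Frobenius of §4.

**Lemma 5.1.1.** *For $Z\in M_n(\mathfrak S)$, the matrix $P'=(1+u^mZ)P$ is the matrix of $\varphi$ in another basis of $\mathfrak N$.*

*Proof.* The map $T\mapsto P'\varphi(T)P^{-1}$ sends $1+u^mZ_1$ to
$$(1+u^mZ)\big(1+u^mE\cdot P\varphi(Z_1)E^hP^{-1}\big).$$
Since $E\in(p,u)$, it is a contraction of $1+u^mM_n(\mathfrak S)$ for the $(p,u)$-adic topology. Its fixed point $T$ satisfies $P'=TP\varphi(T)^{-1}$. ∎

*Proof of Theorem 3.* Assume first that $\mathfrak N[1/p]$ has an algebraic basis, with matrix $P$. For $i\ge1$, the condition $P\varphi(x)\equiv0\pmod{E^i}$ depends only on $x$ modulo $u^i$. It is a $\sigma$-linear system with coefficients in $F_a$. By (2), the filtration of $D$ is defined over $F_a$, and so is its Frobenius matrix $P(0)$.

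Conversely, assume that $D$ is algebraic. By density, the lattice $\mathfrak N/u\mathfrak N$ has a basis in the given $F_a$-structure of $D$. Lift it to a basis of $\mathfrak N$. Let $B$ be the matrix of $\varphi$ on $D$, and let $Y$ be the matrix of the embedding in (3). Then $Y(0)=1$ and $YB=P\varphi(Y)$.

Changing the lift replaces $Y$ by $gY$ with $g\in1+uM_n(\mathfrak S)$. Modulo $u^m$, these matrices fill a neighbourhood of $Y$ in $1+uM_n(F[u]/u^m)$. So we may assume that $Y$ modulo $u^m$ has coefficients in $F_a$. The same then holds for $P=YB\varphi(Y)^{-1}$ modulo $u^m$.

Since $\varphi(u)=uE$, the matrix $\varphi(Y)$ is invertible over $\widehat{\mathfrak S}$, and modulo $E^m$ it is defined over $F_a$. By (3),
$$\Lambda:=P^{-1}\widehat{\mathfrak S}^n=\varphi(Y)\sum_iE^{-i}\,\sigma(\mathrm{Fil}^iD)\otimes_F\widehat{\mathfrak S},$$
where $\sigma$ acts on coordinates. This lattice lies between $\widehat{\mathfrak S}^n$ and $E^{-h}\widehat{\mathfrak S}^n$. It depends only on $\varphi(Y)$ modulo $E^h$, so it is defined over $F_a$.

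Let $\mathcal A$ be the set of $P'\in M_n(F[u])$ of degree less than $m+h(p-1)$ such that
$$P'\equiv P\pmod{u^m},\qquad P'\Lambda\subset\widehat{\mathfrak S}^n.$$
It is a finite-dimensional affine space defined over $F_a$. It contains the remainder $P''$ of $P$ under Weierstrass division by $u^mE^h$.

The rule $P'\mapsto u^{-m}(P'P^{-1}-1)$ is an affine map from $\mathcal A$ to $M_n(\mathfrak S[1/p])$. By (1), it sends $P''$ into $M_n(\mathfrak S)$. It therefore sends a neighbourhood of $P''$ into $M_n(\mathfrak S)$. This neighbourhood contains a matrix with coefficients in $F_a$, and Lemma 5.1.1 applies to it. ∎

### 5.2. Comparing the two classifications

**Corollary 5.2.1.** *Let $V$ be an absolutely irreducible two-dimensional crystalline representation of $\operatorname{Gal}(C/\mathbf Q_p)$ over a finite extension of $\mathbf Q_p$. Assume that its Hodge–Tate weights differ by at least $2$ and that $\varphi$ has non-zero trace on $D_{\rm cris}(V)$. Then $\mathfrak M(V)$ is not algebraic, for any algebraic choice of $\pi$.*

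*Proof.* Suppose that the monodromy group does not contain $\mathrm{SL}_2$. Its identity component is then a torus, which is not central because the weights are distinct. So $V\otimes C$ is induced from a quadratic extension, and is isomorphic to its twist by a quadratic character. This character occurs in $\operatorname{End}(V)\otimes C$, so it is crystalline and hence unramified. The trace of $\varphi$ then equals its own negative, contrary to assumption.

Thus the monodromy group contains $\mathrm{SL}_2$, and $\mathfrak g_V$ has a weight at least $2$. Theorem 1 applies. ∎

In particular, consider the representations $V_{k,a_p}$ of [BLZ] with $k\ge3$ and $a_p$ a non-zero algebraic number of positive valuation. Their Wach $\varphi$-modules are all algebraic, and none of their Breuil–Kisin modules is.

**Corollary 5.2.2.** *Let $V$ be the rational Tate module of a $p$-divisible group over $\mathbf Z_p$ of height $h$ and dimension $d$, with $2\le d\le h-2$. Assume that its monodromy group is $\mathrm{GL}_h$ and that $\varphi$ has distinct eigenvalues on $D_{\rm cris}(V)$. Then $\mathfrak M(V)$ and $\mathfrak N(V)$ are not both algebraic.*

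*Proof.* Assume that both are, and work in an algebraic basis of $\mathfrak M(V)$. By Theorem 3 there is $g\in\mathrm{GL}_h(\mathbf Q_p)$ such that $g^{-1}Bg$ and $g^{-1}\mathrm{Fil}$ are defined over $\overline{\mathbf Q}$. Choose $g_0\in\mathrm{GL}_h(\overline{\mathbf Q})$ with $g^{-1}Bg=g_0^{-1}Bg_0$.

Then $gg_0^{-1}$ centralises $B$. So $\mathrm{Fil}$ lies in the orbit of the algebraic point $g_0g^{-1}\mathrm{Fil}$ under the centraliser of $B$. This orbit is defined over $\overline{\mathbf Q}$ and has dimension at most $h-1$. Theorem 2 gives $d(h-d)\le h-1$, which is impossible for $2\le d\le h-2$. ∎

## References

[AF] B. Adamczewski and C. Faverjon, *A new proof of Nishioka's theorem in Mahler's method*, C. R. Math. 361 (2023).

[BCR] J. Bell, M. Coons and E. Rowland, *The rational-transcendental dichotomy of Mahler functions*, J. Integer Seq. 16 (2013).

[BL] J. Bergdall and B. Levin, *Reductions of some two-dimensional crystalline representations via Kisin modules*, Int. Math. Res. Not. (2022).

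[Be] L. Berger, *Limites de représentations cristallines*, Compos. Math. 140 (2004).

[BLZ] L. Berger, H. Li and H. J. Zhu, *Construction of some families of 2-dimensional crystalline representations*, Math. Ann. 329 (2004).

[Bé] J.-P. Bézivin, *Sur une classe d'équations fonctionnelles non linéaires*, Funkcial. Ekvac. 37 (1994).

[CL] B. Cais and E. Lau, *Dieudonné crystals and Wach modules for $p$-divisible groups*, arXiv preprint (2014).

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000).

[DHR] T. Dreyfus, C. Hardouin and J. Roques, *Hypertranscendence of solutions of Mahler equations*, J. Eur. Math. Soc. 20 (2018).

[GL] A. Genestier and V. Lafforgue, *Structures de Hodge–Pink pour les $\varphi/\mathfrak S$-modules de Breuil et Kisin*, Compos. Math. 148 (2012).

[Ho] S. Howe, *Transcendence of the Hodge–Tate filtration*, arXiv:1610.05242.

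[HK] S. Howe and C. Klevdal, *Admissible pairs and $p$-adic Hodge structures I: Transcendence of the de Rham lattice*, arXiv:2308.11065.

[Ki] M. Kisin, *Crystalline representations and $F$-crystals*, in Algebraic Geometry and Number Theory, Progr. Math. 253 (2006).

[KR] M. Kisin and W. Ren, *Galois representations and Lubin–Tate groups*, Doc. Math. 14 (2009).

[LLLM] D. Le, B. V. Le Hung, B. Levin and S. Morra, *Local models for Galois deformation rings and applications*, Invent. Math. 231 (2023).

[Ni] Ku. Nishioka, *New approach in Mahler's method*, J. Reine Angew. Math. 407 (1990).

[Pa] M. Papanikolas, *Tannakian duality for Anderson–Drinfeld motives and algebraic independence of Carlitz logarithms*, Invent. Math. 171 (2008).

[Ph] P. Philippon, *Groupes de Galois et nombres automatiques*, J. Lond. Math. Soc. 92 (2015).
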